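\documentclass[reprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,physics,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Preparation of cavity Fock state superpositions in a polylogarithmic number of feedback cycles using weak drives and measurement back-action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A coherent drive and a fixed Ramsey measurement of the photon number modulo $\Delta n$ have been shown numerically, using reinforcement learning, to prepare Fock state superpositions with fidelities around 98\%. In this work, an explicit controller with the same resources is proved to reach any infidelity $\epsilon$ in a number of feedback cycles polynomial in $\log(1/\epsilon)$. This holds for every finite superposition in a stabilizable subspace. No trajectory is discarded, the initial state need not be known, and the drive can be arbitrarily weak. For $\Delta n\ge3$, order $\log(1/\epsilon)$ cycles are shown to be necessary with any bounded drive. When each photon is lost with probability $\gamma$ per cycle, the best preparation infidelity is shown to be $\gamma$ up to logarithmic factors. The results are asymptotic, and the degree of the polynomial obtained is large.
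\end{abstract}

\maketitle

\section{Introduction}

Many bosonic codes store information in superpositions of equally spaced Fock states~\cite{Michael,Grimsmo}. Such states are usually prepared by coherent control of a qubit coupled to the cavity~\cite{Krastanov,Eickbusch}, and for some gates of this kind a cost polylogarithmic in the error has been proved~\cite{Yang}. Measurement-based feedback asks less of the qubit, which then serves only as a probe.

Feedback with dispersive measurements and coherent pulses was developed for single Fock states by Haroche's group~\cite{Dotsenko,Sayrin}, and its convergence has been proved~\cite{Amini,Somaraju}. These proofs require the measurement to distinguish the target from the other Fock states. A measurement that preserves a superposition is degenerate, and the corresponding theory gives convergence to a subspace~\cite{Bompais}.

Superpositions were subsequently obtained by numerical optimization, with adjustable measurement rates~\cite{Porotti} or additional gates~\cite{GRAPE}. The closest work is that of Perret and B\'erub\'e-Lauzi\`ere~\cite{PBL}, who allowed only displacements and one fixed measurement. They found that Lyapunov control stalls, whereas a reinforcement learning (RL) agent reaches median fidelities above 98\% and mean fidelities above 96.6\% in 50 cycles. More recently, Lin \textit{et al.}~\cite{Lin} prepared squeezed, cat and grid states with postselected parity measurements. They also showed that displacements and dispersive measurements with adjustable parameters can in principle generate any state. Deterministic schemes have been proposed that adapt the interaction time to obtain Fock states~\cite{ZhangJing}, or that measure a parent Hamiltonian of the target~\cite{Zhang}.

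These works leave open the cost of accuracy when the measurement is fixed and degenerate, and when failed runs cannot be discarded. How many cycles are then needed to reach an infidelity $\epsilon$? The question matters because the cavity decays in every cycle. It is shown here that a power of $\log(1/\epsilon)$ suffices, even with an arbitrarily weak drive.

The model and the controller are defined in Sect.~\ref{sec:system}. Sect.~\ref{sec:results} states the results, first without and then with photon loss. Sect.~\ref{sec:discussion} discusses the mechanism and its limitations. All proofs are given in the appendices.

\section{System definition and control approach}
\label{sec:system}

\subsection{System considered}

The model is that of Ref.~\cite{PBL}, on the untruncated Fock space. Let $N=a^\dagger a$ and $d=\Delta n\ge2$. The stabilizable subspace $W_r$ is spanned by the $\ket{k}$ with $k\equiv r \pmod d$, and $P_r$ is its projector. The projector onto $N\le L$ is denoted $\Pi_L$.

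A feedback cycle consists of a pulse $D(\alpha)=e^{\alpha a^\dagger-\alpha^*a}$ followed by a Ramsey measurement. The outcomes $s=g,e$ have operators
\begin{equation}
M_g=\cos\frac{\phi_0N-\varphi_R}{2},\qquad M_e=\sin\frac{\phi_0N-\varphi_R}{2},
\end{equation}
where $\phi_0d\in2\pi\mathbb Z$. The eigenvalue of $M_s$ on $\ket k$ is written $M_s(k)$. With $\theta=\phi_0/2$, the operators
\begin{equation}
f_s(N)=e^{i\theta N}M_s
\end{equation}
depend only on $N$ modulo $d$. They replace $M_s$ in a frame that rotates by $\theta$ per cycle, and this frame is used throughout. It changes only the phases of the pulses. After an even number of cycles, it acts on each $W_r$ as a global phase.

The following condition on the measurement is assumed:
\begin{equation}
\begin{gathered}
p_r=M_g(r)^2,\quad r=0,\dots,d-1,\\
\text{are distinct and lie in }(0,1).
\end{gathered}
\label{eq:A}
\end{equation}
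For odd $d$, Ref.~\cite{PBL} takes $\phi_0=4\pi/d$ and works at mid-fringe. The $p_r$ are then the numbers $[1+\sin(4\pi r/d)]/2$, which satisfy Eq.~\eqref{eq:A}. For even $d$, it takes $\phi_0=2\pi/d$ and an offset $2\pi/5$, which satisfies Eq.~\eqref{eq:A} unless $5$ divides $d$. In that case a generic offset can be used.

\subsection{Control problem}

The target is a unit vector $\psi\in W_m$, $0\le m<d$, with at most $n$ photons. A controller chooses each pulse from the past outcomes and, possibly, coin tosses. Its performance after $T$ cycles is the mean fidelity
\begin{equation}
F_T=\bra{\psi}\bar\rho_T\ket{\psi},
\end{equation}
where $\bar\rho_T$ is the cavity state averaged over \emph{all} records.

The accuracy will be set by a large integer $K$. Constants in $O(\cdot)$ depend only on $d,n,\phi_0,\varphi_R$, except in Theorem~\ref{th:lower} and its proof. Photon numbers will be controlled with the norms
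\begin{equation}
\|v\|_\mu=\|\mu^{N/2}v\|,\qquad \mu\ge1 .
\end{equation}

\subsection{Elementary operations}

A \textit{readout} is a block of $K^2$ cycles with no pulse between its measurements. Its result is the $r$ for which $p_r$ is closest to the observed frequency of $g$. Up to an exponentially small error, it is the projective measurement $\{P_r\}$ (Appendix~\ref{app:prelim}).

An \textit{extraction step} of amplitude $\eta\in\mathbb C$ follows a readout with result $r$. The pulse $\eta$ is applied and the qubit is measured once, with outcome $s$. The pulse
\begin{equation}
\beta=-\eta\,f_s(r+1)/f_s(r)
\end{equation}
is then applied, followed by a readout with result $r'$. The Kraus operator is
\begin{equation}
C_{r'sr}=P_{r'}D(\beta)f_s(N)D(\eta)P_r .
\end{equation}
To first order in $\eta$, the coefficient of $a^\dagger$ is $\eta f_s(r+1)+\beta f_s(r)=0$. Hence, to this order,
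\begin{align}
C_{r'sr}&\simeq P_{r'}\left[f_s(r)-\eta^*c_{sr}\,a\right]P_r,\label{eq:first}\\
c_{sr}&=e^{i\theta(r-1)}\left[M_s(r-1)-M_s(r+1)\right].
\end{align}
The addition formulas give
\begin{equation}
|c_{gr}|^2=\Gamma(1-p_r),\qquad |c_{er}|^2=\Gamma p_r,
\label{eq:Gamma}
\end{equation}
with $\Gamma=4\sin^2\theta$, which is positive since $p_0\ne p_1$. The step thus acts as monitored photon loss of strength $\Gamma|\eta|^2$. Shaping a dissipative process by measurement and feedback is a known idea~\cite{Wiseman,Lloyd}. Here it removes photons although the probe exchanges no energy with the cavity.

\subsection{Quantum filter and feedback protocol}
\label{sec:protocol}

The parameters of the controller are
\begin{equation}
\begin{gathered}
\Lambda=K^{17},\quad \eta=K^{-28},\quad \eta'=K^{-18d-10},\\
J=d-m,\qquad q=18n+36d^2+38d .
\end{gathered}
\end{equation}
It runs up to $K^{q+2}$ rounds of the following form.
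\begin{enumerate}
\item \textit{Cooling.} A readout is followed by $K^{58}$ extraction steps, each of amplitude $\eta$ or $i\eta$ according to a fair coin.
\item \textit{Filtering.} Let $h$ be the record of step~1. Let $B_h$ be the product of its Kraus operators, with a factor $2^{-1/2}$ for each coin, $\Pi_K$ at the input, and $\Pi_{2K}$ after each extraction step. The state estimate $v_h$ is a leading unit eigenvector of $B_hB_h^\dagger$. The round is abandoned if $B_h=0$ or $\|v_h\|_\Lambda^2>16K$.
\item \textit{Steering.} $K$ pulses are applied, each followed by a readout. They are given by Lemma~\ref{lem:steer} and take $v_h$ to a state $\chi$ close to the vacuum, defined in Lemma~\ref{lem:sub}. The round is abandoned at the first result different from $0$.
\item \textit{Subtraction.} $J$ extraction steps of amplitude $\eta'$ are applied. The round is abandoned at the first one that does not give $s=g$ and $r'\equiv r-1$. Otherwise it is accepted.
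\end{enumerate}
After an abandoned round, the next one starts from whatever state the cavity is in. After an accepted round, or after the last one, all pulses are zero. The measurement leaves $\psi$ unchanged, so the target is held until the end.

\section{Results}
\label{sec:results}

\subsection{Idealized case}

\begin{theorem}\label{th:main}
Let $\kappa=18n+72d^2$. There is a $K_0$, depending only on $d,n,\phi_0,\varphi_R$, such that the following holds for $K\ge K_0$. The controller of Sect.~\ref{sec:protocol} uses pulses with $|\alpha|\le2K^{-6}$ and achieves
\begin{equation}
1-F_T\le e^{-K}\quad\text{for all }T\ge K^\kappa,
\end{equation}
from every initial state, pure or mixed, with at most $K$ photons. The controller does not depend on this state.
\end{theorem}

The proof occupies Appendices~\ref{app:prelim} to~\ref{app:sub}. An infidelity $\epsilon$ is therefore reached in $O(\log^\kappa(1/\epsilon))$ cycles, under any fixed positive bound on the drive. The theorem covers the two-component and binomial targets of Ref.~\cite{PBL}.

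For an arbitrary initial state $\rho$, the inequality $\rho\le2\Pi_K\rho\Pi_K+2(1-\Pi_K)\rho(1-\Pi_K)$ gives
\begin{equation}
1-F_T\le2e^{-K}+2\tr[(1-\Pi_K)\rho].
\end{equation}
The same scaling thus holds from coherent and thermal states. It also holds for cat targets $\propto P_m\ket{\alpha_0}$, with exponent $63$ in place of $\kappa$, if one pulse of amplitude $\alpha_0$ is allowed per round (Appendix~\ref{app:sub}).

The next result, proved in Appendix~\ref{app:lower}, shows that the cost cannot be less than logarithmic.

\begin{theorem}\label{th:lower}
Let $d\ge3$, let $\psi$ not be the vacuum, and let the initial state be coherent. For every finite $\alpha_{\max}$, there are $c,C>0$ such that every controller with $|\alpha|\le\alpha_{\max}$ has $1-F_T\ge c\,e^{-CT}$ for all $T$.
\end{theorem}

In particular, no such controller, learned or otherwise, prepares the target exactly in a fixed number of cycles.

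\subsection{Case with photon loss}

Each cycle is now followed by the loss channel with Kraus operators
\begin{equation}
L_k=\sqrt{\gamma^k/k!}\;(1-\gamma)^{N/2}a^k,\qquad k\ge0 .
\end{equation}
Here $\gamma$ is approximately the cycle time divided by the cavity lifetime.

\begin{theorem}\label{th:loss}
Let $\bar n=\bra\psi N\ket\psi>0$. Let $\epsilon(\gamma)$ be the infimum of $1-F_T$ over all $T\ge1$ and all controllers, starting from a fixed state with bounded photon number. As $\gamma\to0$,
\begin{equation}
\bar n\gamma-O(\gamma^2)\le\epsilon(\gamma)\le O\!\left(\gamma\log^{3\kappa}(1/\gamma)\right).
\end{equation}
The upper bound is achieved by the controller of Theorem~\ref{th:main} with $K=\lceil\ln(1/\gamma)\rceil$.
\end{theorem}

The proof is in Appendix~\ref{app:loss}. The lower bound comes from the last loss event alone, so it applies to any preparation method followed by one cycle of loss. Restricting the controls to weak displacements and one fixed measurement thus costs at most a polylogarithmic factor in infidelity.

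\section{Discussion}
\label{sec:discussion}

\subsection{Role of the back-action}

A state in $W_r$ has $\langle a\rangle=0$. A pulse followed by a complete readout therefore raises the mean photon number by $|\alpha|^2$ on average, whatever its phase. Cooling is possible in step~1 because the second pulse is applied after a single weak measurement, before the residue has collapsed. This lets the controller recover from a failed round. Earlier dispersive cooling by Ramsey measurements relied on postselection~\cite{Oyarce}.

The logarithmic scaling comes from step~3. In the Bargmann representation~\cite{Bargmann}, a weak pulse followed by $P_0$ acts nearly as multiplication by a known function. The logarithms of these functions add, so $K$ pulses can fix $K-1$ Taylor coefficients of the state exactly. The error is then confined to photon numbers of at least $dK$, where it is exponentially small.

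Step~4 removes the dominant vacuum component of $\chi$ and leaves the target. Obtaining a superposition by heralded photon addition or subtraction is familiar from optical state engineering~\cite{Dakna,Fiurasek}. Its probability is only polynomially small in $K$, so polynomially many rounds suffice. Most of each round is spent far from the target, which a controller that maximizes the fidelity at every cycle would not allow. This agrees with the reset-like moves that the RL agent of Ref.~\cite{PBL} was seen to make.

\subsection{Limitations}

The exponents were chosen to keep the estimates short, and $\kappa$ is far too large for an experiment. No improvement over the RL agent is claimed at a horizon of 50 cycles, and no simulation is reported. Only cycles are counted, not the classical computation of the pulses. The qubit readout and the pulse amplitudes are assumed exact. Theorem~\ref{th:loss} concerns preparation, and does not bound the infidelity of a state held indefinitely in a lossy cavity.

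\section{Conclusion}

An explicit feedback protocol was shown to prepare any finite superposition in a stabilizable subspace, to any accuracy, with weak coherent pulses and one fixed Ramsey measurement. The number of cycles is polylogarithmic in the inverse error, and for $\Delta n\ge3$ it cannot be less than logarithmic. Under photon loss, the infidelity is optimal up to logarithmic factors.

The true power of the logarithm remains to be determined, as does the effect of qubit assignment errors. The extraction step has a closed form and needs no state estimate beyond the residue, so it could also be supplied to a learning agent as an elementary action.

\appendix

\section{Preliminary estimates}
\label{app:prelim}

Throughout Appendices~\ref{app:prelim} to~\ref{app:sub}, $K$ is sufficiently large. A quantity is called \textit{negligible} if it is $O(K^{C}10^{-K})$ for some constant $C$. A procedure with Kraus operators $Y_y$ is represented by the isometry $\sum_yY_y\otimes\ket y$, and procedures are compared in operator norm. Errors add under composition.

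A readout has the isometry
\begin{equation}
\sum_rP_r\otimes\sum_{\mathbf s}\Big(\prod_{l=1}^{K^2}f_{s_l}(r)\Big)\ket{\mathbf s,\hat r(\mathbf s)},
\end{equation}
where $\hat r$ is its result. Given $r$, the outcomes are independent. By Eq.~\eqref{eq:A} and Hoeffding's inequality, $\hat r\neq r$ has probability at most $2e^{-cK^2}$, with $c>0$. Replacing $\hat r(\mathbf s)$ by $r$ thus changes the isometry by at most $2e^{-cK^2/2}$. The register $\mathbf s$ is then in a state determined by $r$. It is not used again and can be omitted. All readouts are henceforth replaced by $\{P_r\}$, with a negligible total error.

\begin{lemma}\label{lem:exp}
Let $Y$ be a finite product of displacements $D(\alpha_j)$, with $\sum_j|\alpha_j|\le\ell$, and of functions of $N$ bounded by $1$. Let $Y_k$ be the part of degree $k$ obtained by expanding the displacements. If $v$ has at most $L$ photons, then
\begin{equation}
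\|Y_kv\|_\mu\le x^k\|v\|_\mu,\qquad x=2\ell\sqrt{\mu(L+1)} .
\end{equation}
For $x\le1/2$, the terms of degree $k$ and higher therefore contribute at most $2x^k\|v\|_\mu$ to $Yv$.
\end{lemma}

\textit{Proof.} On vectors with at most $L'$ photons, $\alpha a^\dagger-\alpha^*a$ has weighted norm at most $2|\alpha|\sqrt{\mu(L'+1)}$, and it adds at most one photon. Functions of $N$ commute with the weight. The multinomial formula then bounds $Y_k$ by
\begin{equation}
\frac{(2\ell\sqrt\mu)^k}{k!}\prod_{l=1}^k\sqrt{L+l}\le\frac{x^k}{\sqrt{k!}},
\end{equation}
since $L+l\le l(L+1)$. The expansion converges absolutely, which justifies the rearrangement. $\square$

\section{Cooling and purification}
\label{app:cool}

\begin{lemma}\label{lem:cool}
On inputs with at most $K$ photons, step~1 differs negligibly from $\sum_h\ket{v_h}\!\bra{u_h}\otimes\ket h$, for some vectors $u_h$ satisfying
\begin{equation}
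\sum_h\|u_h\|^2\,\|v_h\|_\Lambda^2\le4K .
\label{eq:weight}
\end{equation}
\end{lemma}

\textit{Proof.} A drift inequality for one extraction step is derived first. Fix $r$, and let $C_y$ be the $4d$ Kraus operators of the step, including the coin. With $X=\Lambda^{N/2}$, consider the quadratic form
\begin{equation}
Z=\sum_y(XC_yX^{-1})^\dagger(XC_yX^{-1})
\end{equation}
on vectors of $W_r$ with at most $2K$ photons. Lemma~\ref{lem:exp} applies with $x=O(\eta K^9)$. The terms of $Z$ of degree three and higher are thus $O(\eta^3K^{27})=O(\eta^2/K)$.

The term of degree zero is $1$. The term of degree one vanishes, because the two terms of Eq.~\eqref{eq:first} belong to different results $r'$. At degree two, the squares of the first-order terms give $\Gamma\eta^2N/\Lambda$, by Eq.~\eqref{eq:Gamma}.

The remaining contribution at degree two pairs $f_s(r)$ with the second-order part of $C_{rsr}$. That part is a combination of $a^{\dagger2}$, $a^2$, $a^\dagger a$ and $aa^\dagger$. The coefficients of the first two change sign under $\eta\to i\eta$ and cancel in the sum over the coin. The last two commute with $X$, so this contribution does not depend on $\Lambda$. Since $Z=1$ identically when $\Lambda=1$, it equals $-\Gamma\eta^2N$. Hence
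\begin{equation}
Z=1-\Gamma(1-\Lambda^{-1})\eta^2N+O(\eta^2/K).
\end{equation}
With $\lambda=\Gamma\eta^2/8$, this gives $Z\le1+\lambda-4\lambda N$. Using $N\ge1-\ket0\!\bra0$,
\begin{equation}
\sum_y\|C_yv\|_\Lambda^2\le(1-3\lambda)\|v\|_\Lambda^2+4\lambda|\braket{0}{v}|^2 .
\label{eq:drift}
\end{equation}

Now take a unit input with at most $K$ photons, and apply $\Pi_{2K}$ after each step. Let $w_t$ be the squared $\Lambda$-norm after $t$ steps, summed over records. Equation~\eqref{eq:drift} gives
\begin{equation}
w_t\le(1-3\lambda)^t\Lambda^K+4/3 ,
\end{equation}
and the same bound holds just before the projection. Each projection therefore removes a squared norm of at most $\Lambda^{-2K}(\Lambda^K+4/3)$. Step~1 thus differs negligibly from $\sum_hB_h\otimes\ket h$. At $t=K^{58}$ one has $\lambda t=\Gamma K^2/8$, so $w_t\le2$, and
\begin{equation}
\sum_h\sum_{k\le K}\|B_h\ket k\|_\Lambda^2\le2(K+1)\le4K .
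\label{eq:HS}
\end{equation}

It remains to show that the $B_h$ are nearly of rank one. The use of exterior products for this purpose follows Ref.~\cite{Benoist}. Define $\mathcal A(u,v)=\|Xu\wedge Xv\|$. Let $u,v\in W_r$ have at most $2K$ photons, with $Xu$ and $Xv$ orthonormal. Equation~\eqref{eq:drift} and Bessel's inequality give
\begin{align}
&\sum_y\mathcal A(\Pi_{2K}C_yu,\Pi_{2K}C_yv)\notag\\
&\quad\le\tfrac12\sum_y\left(\|C_yu\|_\Lambda^2+\|C_yv\|_\Lambda^2\right)\le1-\lambda .
\end{align}
A change of basis of the plane multiplies all these areas by the same factor. Each step therefore contracts the summed area of any pair by $1-\lambda$. By the same argument, the initial readout does not increase it.

Let $\sigma_1(h)\ge\sigma_2(h)$ be the two largest singular values of $B_h$. Since $X\ge1$,
\begin{equation}
\sigma_2^2\le\sigma_1\sigma_2=\|{\wedge^2}B_h\|\le\sum_{k<l\le K}\mathcal A(B_h\ket k,B_h\ket l).
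\end{equation}
Each initial area $\mathcal A(\ket k,\ket l)$ is at most $\Lambda^K$, so
\begin{equation}
\sum_h\sigma_2(h)^2\le(K+1)^2\Lambda^Ke^{-\Gamma K^2/8}.
\end{equation}
Set $u_h=B_h^\dagger v_h$. Then $B_h-\ket{v_h}\!\bra{u_h}$ has norm $\sigma_2(h)$, and the resulting total error is negligible. Finally, $\|u_h\|\,\|v_h\|_\Lambda$ is the norm of $XB_h$ on a unit vector. It is bounded by the Hilbert--Schmidt norm, so Eq.~\eqref{eq:HS} gives Eq.~\eqref{eq:weight}. $\square$

\section{Steering near the vacuum}
\label{app:steer}

\begin{lemma}\label{lem:steer}
Let $v,\chi\in W_0$ have at most $2K$ photons, with $\braket0v=\braket0\chi=1$ and $\|v\|_\Lambda^2,\|\chi\|_\Lambda^2\le32K$. There are pulses $|\alpha_j|\le2K^{-6}$ such that
\begin{equation}
P_0D(\alpha_K)\cdots P_0D(\alpha_1)v=c\chi+O(\sqrt K\,10^{-2K})
\end{equation}
in norm, with $c=1+O(K^{-4})$.
\end{lemma}

\subsection{The multiplier of one pulse}

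A vector $v$ is represented by its Bargmann function $g(z)=\sum_k\braket kv z^k/\sqrt{k!}$. Up to a constant factor, $D(\alpha)$ maps $g(z)$ to $e^{\alpha z}g(z-\alpha^*)$. The projector $P_0$ averages over $z\to\omega^lz$, where $\omega=e^{2\pi i/d}$. If the shift by $\alpha^*$ is ignored, $P_0D(\alpha)$ acts on $W_0$ as multiplication by $E(\alpha z)$, where
\begin{equation}
E(z)=\frac1d\sum_{l=0}^{d-1}e^{\omega^lz}=\sum_{k\ge0}\frac{z^{dk}}{(dk)!} .
\end{equation}

For integer $d\ge2$, the Mittag-Leffler function $\sum_ku^k/(dk)!$ has only real negative zeros~\cite{Wiman,Polya}. Its order is $1/d<1$, so Hadamard's theorem gives
\begin{equation}
E(z)=\prod_l\left(1+z^d/z_l^d\right),\qquad0<z_1\le z_2\le\cdots .
\end{equation}
Consequently $\log E(z)=\sum_{k\ge1}\ell_kz^{dk}$, with
\begin{equation}
|\ell_k|=\frac1k\sum_lz_l^{-dk}\ge\frac{z_1^{-dk}}k .
\label{eq:ell}
\end{equation}

At $z^d=-2\,d!$, the series for $E$ alternates and is at most $-1+4(d!)^2/(2d)!<0$. Thus $z_1^d<2\,d!$. Since $\sum_lz_l^{-d}=1/d!$, the numbers $\tau_l=(z_1/z_l)^d\le1$ have a sum less than $2$. Convexity gives $-\ln(1-t\tau_l)\le-\tau_l\ln(1-t)$ for $0\le t<1$. It follows that
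\begin{equation}
|\log E(z)|\le2\ln K\quad\text{for }|z|\le z_1(1-1/K).
\label{eq:logE}
\end{equation}

\subsection{Effect of the shifts}

Let $g$ and $G$ be the Bargmann functions of $v$ and $\chi$. For $|z|\le z_1K^6$, the Cauchy--Schwarz inequality gives
\begin{equation}
|g(z)-1|\le\|v\|_\Lambda\Big[\sum_{k\ge2}\frac{(|z|^2/\Lambda)^k}{k!}\Big]^{1/2}=O(K^{-4}),
\label{eq:flat}
\end{equation}
and likewise for $G$. With $b=K^{-6}$ and $j=1,\dots,K$, set
\begin{equation}
\begin{split}
\alpha_j&=b\,e^{2\pi ij/(dK)}(1+\xi_j),\\
\tilde\alpha_j&=b\,e^{-2\pi ij/(dK)}(1+\tilde\xi_j).
\end{split}
\end{equation}
The variables $\xi_j,\tilde\xi_j$ are for now independent, with moduli at most $2K^{-3}$. The physical case is $\tilde\xi=\xi^*$. Define $g_0=g$ and
\begin{equation}
g_j(z)=\frac1d\sum_le^{\alpha_j\omega^lz}g_{j-1}(\omega^lz-\tilde\alpha_j).
\end{equation}
Each $g_j$ is invariant under $z\to\omega z$. Hence
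\begin{equation}
g_j(z)=g_{j-1}(z)E(\alpha_jz)\left[1+e_j(z)\right],
\label{eq:rec}
\end{equation}
where
\begin{equation}
e_j(z)=\sum_l\frac{e^{\alpha_j\omega^lz}}{d\,E(\alpha_jz)}\left[\frac{g_{j-1}(z-\omega^{-l}\tilde\alpha_j)}{g_{j-1}(z)}-1\right].
\end{equation}

Let $R_j=z_1K^6(1-2/K-j/K^2)$. It is now shown by induction that $g_j$ has a holomorphic logarithm on $|z|\le R_j$, bounded by $1+j(2\ln K+1)\le K^2$. The case $j=0$ follows from Eq.~\eqref{eq:flat}.

Assume the claim for $j-1$. Since $R_{j-1}-R_j=z_1K^4$, Cauchy's estimate bounds the derivative of $\log g_{j-1}$ by $O(K^{-2})$ within distance $2b$ of the disc $|z|\le R_j$. The bracket in $e_j$ is then $O(K^{-8})$. On this disc $|\alpha_jz|\le z_1(1-1/K)$, so the exponentials are bounded, and $|E(\alpha_jz)|\ge K^{-2}$ by Eq.~\eqref{eq:logE}. Thus $e_j=O(K^{-6})$, and Eq.~\eqref{eq:rec} proves the claim for $j$.

Summing the logarithms gives, on $|z|\le R_K$,
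\begin{equation}
\log\frac{g_K(z)}{G(z)}=\sum_j\log E(\alpha_jz)+\sum_{k\ge0}\varepsilon_kz^{dk},
\label{eq:logsum}
\end{equation}
where the last sum is $O(K^{-4})$. The $\varepsilon_k$ are holomorphic in $(\xi,\tilde\xi)$ and satisfy $|\varepsilon_k|=O(K^{-4})R_K^{-dk}$. Now $R_K=z_1b^{-1}(1-3/K)$, and $(1-3/K)^{-dk}=O(1)$ for $k<K$. Equation~\eqref{eq:ell} therefore gives
\begin{equation}
\frac{\varepsilon_k}{k\,\ell_kb^{dk}}=O(K^{-4}),\qquad1\le k<K .
\label{eq:cond}
\end{equation}

\subsection{Choice of the pulses}

Let $\zeta=e^{2\pi i/K}$. For $1\le k<K$, one has $\sum_j\zeta^{jk}=0$. The coefficient of $z^{dk}$ in Eq.~\eqref{eq:logsum} then vanishes exactly when
\begin{equation}
\sum_j\zeta^{jk}\xi_j=-y_k(\xi,\tilde\xi),
\label{eq:sys}
\end{equation}
where
\begin{equation}
y_k=\sum_j\zeta^{jk}\frac{(1+\xi_j)^{dk}-1-dk\xi_j}{dk}+\frac{\varepsilon_k}{dk\,\ell_kb^{dk}} .
\end{equation}
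The first term is $O(K\cdot k\cdot K^{-6})$, so $y_k=O(K^{-4})$ by Eq.~\eqref{eq:cond}. By Cauchy's estimate along complex lines, $y$ is Lipschitz in the maximum norm on the polydisc of radius $K^{-3}$, with constant $O(1/K)$. The map
\begin{equation}
\xi_j\mapsto-\frac1K\sum_{k=1}^{K-1}\zeta^{-jk}y_k(\xi,\xi^*)
\end{equation}
is thus a contraction of that polydisc into itself. Its fixed point solves Eq.~\eqref{eq:sys} and defines the pulses.

Let $v'$ be the output vector and $c=\braket{0}{v'}$. The ratio $g_K/G$ is constant up to terms of degree $dK$, so $v'-c\chi$ is supported on $N\ge dK\ge2K$. Lemma~\ref{lem:exp} with $\mu=100$ and $\ell=2K^{-5}$ gives $\|v'-v\|_{100}=O(K^{-4})$. Hence $c=1+O(K^{-4})$ and $\|v'-c\chi\|_{100}=O(\sqrt K)$. On $N\ge2K$, the ordinary norm is at most $10^{-2K}$ times this weighted norm, which proves Lemma~\ref{lem:steer}. $\square$

\section{Photon subtraction and proof of Theorem~\ref{th:main}}
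\label{app:sub}

\subsection{The intermediate state}

\begin{lemma}\label{lem:sub}
Let $A_0$ be the Kraus operator of an accepted step~4. There is a $\chi\in W_0$ with at most $K+J$ photons, $\braket0\chi=1$ and $\|\chi\|_\Lambda\le3$, such that
\begin{equation}
A_0\chi=\nu'\psi+O(\Lambda^{-K/2}),
\end{equation}
where $|\nu'|^2$ is at least a positive constant times $K^{-q}$.
\end{lemma}

\textit{Proof.} By Eq.~\eqref{eq:first}, the expansion of $A_0$ starts at degree $J$ with $\nu a^JP_0$, where $\nu$ is a product of $J$ factors $-\eta'c_{gr}$. By Eq.~\eqref{eq:Gamma}, $|\nu|$ is of order $\eta'^J$. Put $\mathcal E=A_0/\nu-a^J$. On vectors of $W_0$ with at most $K+J$ photons, Lemma~\ref{lem:exp} gives
\begin{equation}
\|\mathcal E\|_\Lambda=O(\eta'K^{9(J+1)})=O(K^{-9d-1}).
\end{equation}

Define $S\ket k=\sqrt{k!/(k+J)!}\,\ket{k+J}$. Then $a^JS=1$, $\|S\|_\Lambda\le K^{9d}$, and $S$ maps $W_m$ into $W_0$. The operator $S\Pi_K\mathcal E$ preserves the space just considered, and its weighted norm there is $O(1/K)$. With $\sigma=K^{-9(n+d)}$, one has $\|\sigma S\psi\|_\Lambda\le1$. The equation
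\begin{equation}
\chi=\ket0+\sigma S\psi-S\Pi_K\mathcal E\chi
\end{equation}
therefore has a solution with $\|\chi\|_\Lambda\le3$. The range of $S$ is orthogonal to $\ket0$, so $\braket0\chi=1$. Applying $a^J$ and adding $\mathcal E\chi$ gives
\begin{equation}
A_0\chi/\nu=\sigma\psi+(1-\Pi_K)\mathcal E\chi .
\end{equation}
The last term has norm $O(\Lambda^{-K/2})$. Finally, $\nu'=\nu\sigma$, and $\eta'^{2d}\sigma^2=K^{-q}$. $\square$

\subsection{One round}

Call a record $h$ \textit{good} if it passes step~2. By Eq.~\eqref{eq:weight}, the other records have $\sum\|u_h\|^2\le1/4$. By Lemma~\ref{lem:cool}, every unit input $w$ with at most $K$ photons then satisfies
\begin{equation}
\sum_{h\text{ good}}|\braket{u_h}{w}|^2\ge1/2 .
\label{eq:good}
\end{equation}
For good $h$, one has $|\braket{0}{v_h}|^2\ge1-16K/\Lambda\ge1/2$. The vector $v_h$ lies in a single $W_r$, which must therefore be $W_0$. Lemma~\ref{lem:steer} thus applies to $v=v_h/\braket{0}{v_h}$ and to the $\chi$ of Lemma~\ref{lem:sub}. Since $\|A_0\|\le1$, the accepted branch sends $v_h$ to
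\begin{equation}
c\,\nu'\braket{0}{v_h}\,\psi+\text{a negligible vector}.
\label{eq:acc}
\end{equation}

For each $h$, there are $O(K)$ ways to abandon the round. Along each of them, the pulses after step~1 have total amplitude $O(K^{-5})$. By Lemma~\ref{lem:exp} with $\mu=100$, the part of the output above $K$ photons has norm at most $2\cdot10^{-K}\|v_h\|_\Lambda$. By Eq.~\eqref{eq:weight}, these parts and the errors in Eq.~\eqref{eq:acc} have a negligible total norm.

Let $V$ be the isometry of a round. Let $\tilde V$ be obtained from it by making the replacement of Lemma~\ref{lem:cool}, projecting accepted branches onto $\psi$, and applying $\Pi_K$ to the other branches. It has just been shown that $\delta=\|(V-\tilde V)\Pi_K\|$ is negligible. By Eqs.~\eqref{eq:good} and~\eqref{eq:acc}, the accepted branches of $\tilde Vw$ have total squared norm at least $c'K^{-q}\|w\|^2$, for a constant $c'>0$.

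\subsection{Repeated rounds}

The abandoned branches of $\tilde V$ have at most $K$ photons, so $V$ can be replaced by $\tilde V$ in each of the $R=K^{q+2}$ rounds. The total error is at most $R\delta(1+\delta)^R$, which is negligible. In each round, the squared norm not yet accepted is multiplied by at most
\begin{equation}
(1+\delta)^2-c'K^{-q}\le1-c'K^{-q}/2 .
\end{equation}
It ends below $e^{-c'K^2/2}$. The accepted branches equal $\psi$, and further cycles preserve them.

The component of the actual final vector orthogonal to $\psi$ is therefore negligible. Its squared norm is $1-F_T$, which is thus at most $e^{-K}$ for large $K$. Mixed initial states follow by linearity. A round lasts at most $2K^{60}$ cycles, so the protocol ends within $2K^{q+62}\le K^\kappa$ cycles. The steering pulses are at most $2K^{-6}$, and all other pulses are $O(K^{-28})$. This proves Theorem~\ref{th:main}. $\square$

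For a cat target $\propto P_m\ket{\alpha_0}$ with $\alpha_0\ne0$, take $\chi=\ket0$. Replace step~4 by the pulse $\alpha_0$ and a readout, accepting the result $m$. The part of $\ket{\alpha_0}$ above $K$ photons is negligible, and the acceptance probability is bounded below by a constant. The same proof then applies with $q=0$, the constants now depending on $\alpha_0$.

\section{Proof of Theorem~\ref{th:lower}}
\label{app:lower}

Constants here may depend on $\psi$, $\alpha_{\max}$ and the initial state. Write $f_s$ for $f_s(N)$. Let $\mathrm{dist}(u,v)=\|u\wedge v\|/(\|u\|\|v\|)$, which is a metric on rays, and define
\begin{equation}
\varrho(v)=\min_{|\beta|\le\alpha_{\max}}\mathrm{dist}(v,D(\beta)\psi).
\end{equation}
By Eq.~\eqref{eq:A}, the $f_s$ have bounded inverses, so they change distances by at most a constant factor. The main step is to show that
\begin{equation}
\begin{split}
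\Delta(\beta_g,\beta_e)&\equiv\mathrm{dist}\left(f_eD(\beta_g)\psi,\,f_gD(\beta_e)\psi\right)\\
&\ge c\,(|\beta_g|+|\beta_e|)
\end{split}
\label{eq:sep}
\end{equation}
for $|\beta_g|,|\beta_e|\le\alpha_{\max}$. Note that $e^{2i\phi_0}\ne1$, since $p_0\neq p_2$.

First, $\Delta$ vanishes only at the origin. Indeed,
\begin{equation}
f_sD(\beta)\psi\propto e^{i\phi_0m}D(e^{i\phi_0}\beta)\psi\pm e^{i\varphi_R}D(\beta)\psi,
\end{equation}
with the upper sign for $g$. Distinct translates of $\psi$ are linearly independent, because their Bargmann functions are polynomials times distinct exponentials. Hence $\Delta=0$ requires $\{\beta_g,e^{i\phi_0}\beta_g\}=\{\beta_e,e^{i\phi_0}\beta_e\}$. As $e^{2i\phi_0}\neq1$, this forces $\beta_g=\beta_e$. The opposite signs then force both to vanish.

Second, near the origin,
\begin{equation}
\frac{f_sD(\beta)\psi}{f_s(m)}=\psi+\beta e^{i\theta}t_s^+a^\dagger\psi-\beta^*e^{-i\theta}t_s^-a\psi+O(|\beta|^2),
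\end{equation}
where $t_s^\pm=M_s(m\pm1)/M_s(m)$ is real. The vectors $\psi$, $a^\dagger\psi$ and $a\psi$ are nonzero, and they are orthogonal since $d\ge3$. The first-order terms of the two vectors in Eq.~\eqref{eq:sep} thus agree only if $\beta_gt_e^\pm=\beta_et_g^\pm$ for both signs. This linear system is nonsingular, because
\begin{equation}
t_e^+t_g^--t_e^-t_g^+=\frac{\sin\phi_0}{M_g(m)M_e(m)}\ne0 .
\end{equation}
Equation~\eqref{eq:sep} therefore holds near the origin, and on the whole domain by compactness.

Now let $u\neq0$ and $\epsilon=\max_s\varrho(f_su)$, with the two minima attained at $\beta_g$ and $\beta_e$. Both vectors in Eq.~\eqref{eq:sep} are within $O(\epsilon)$ of $f_ef_gu$, so $|\beta_g|=O(\epsilon)$. Then $\mathrm{dist}(f_gu,\psi)=O(\epsilon)$. Since $f_g\psi\propto\psi$, also $\mathrm{dist}(u,\psi)=O(\epsilon)$. Taking $u=D(\alpha)v$ with $|\alpha|\le\alpha_{\max}$ gives
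\begin{equation}
\max_s\varrho(f_sD(\alpha)v)\ge c_1\,\mathrm{dist}(D(\alpha)v,\psi)\ge c_1\varrho(v),
\end{equation}
for a constant $c_1>0$.

Each outcome has probability at least $p_*=\min_{s,r}|f_s(r)|^2>0$. Fixing the coins and following the maximizing outcome in every cycle yields
\begin{equation}
1-F_T\ge(p_*c_1^2)^T\varrho(v_0)^2,
\end{equation}
where $v_0$ is the initial state. Finally, $\varrho(v_0)>0$, since the Bargmann function of a coherent state has no zero, whereas that of $D(\beta)\psi$ has one. $\square$

\section{Proof of Theorem~\ref{th:loss}}
\label{app:loss}

For the lower bound, let $w_k=L_k^\dagger\psi$. Whatever the state before the last loss channel,
\begin{equation}
F_T\le\Big\|\sum_k\ket{w_k}\!\bra{w_k}\Big\| .
\end{equation}
The vectors $w_0\in W_m$ and $w_1\in W_{m+1}$ are orthogonal, with $\|w_0\|^2=1-\bar n\gamma+O(\gamma^2)$ and $\|w_1\|^2=O(\gamma)$. Moreover,
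\begin{equation}
\sum_{k\ge2}\|w_k\|^2\le\sum_{k\ge2}\binom{n+k}{k}\gamma^k=O(\gamma^2).
\end{equation}
Hence $F_T\le1-\bar n\gamma+O(\gamma^2)$.

For the upper bound, take $K=\lceil\ln(1/\gamma)\rceil$ and $T=K^\kappa$. By linearity, the initial state can be taken pure. Let $\Psi_t$ be the joint unit vector of the cavity and the record after $t$ lossless cycles, and put $y_t=\|(N+1)\Psi_t\|$. The measurements commute with $N$, the pulses have $|\alpha|\le1$, and
\begin{equation}
D(\alpha)^\dagger ND(\alpha)=N+\alpha a^\dagger+\alpha^*a+|\alpha|^2 .
\end{equation}
Therefore $y_{t+1}\le y_t+2\sqrt{y_t}+1$, which gives $y_t\le(\sqrt{K+1}+T)^2\le4T^2$.

Since $0\le1-L_0\le\gamma N$, one has $\|(1-L_0)\Psi_t\|\le4\gamma T^2$. By telescoping, the branch of the lossy evolution in which no photon is lost differs from $\Psi_T$ by at most $4\gamma T^3$. This branch alone contributes at least $1-e^{-K}-8\gamma T^3$ to the fidelity. Thus $1-F_T\le\gamma+8\gamma K^{3\kappa}$. $\square$

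\end{document}
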